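\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\operatorname{Id}}

\title[An Elementary Proof of the Essential Spectral Gap]{An Elementary Proof of the Essential Spectral Gap for Coexpanding on Average Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of DeWitt and Dolgopyat that a conservative, coexpanding on average random system has an essential spectral gap on Sobolev spaces of small positive index. No pseudodifferential operators are used. The tools are the double integral form of the Sobolev norm, Plancherel's theorem, and the Cauchy--Schwarz inequality.

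As a by-product, the theorem holds for $C^1$ diffeomorphisms, with an explicit bound on the essential spectral radius.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the main results}
In this paper we prove by elementary means the essential spectral gap that DeWitt and Dolgopyat \cite{DD} obtained for IID compositions of volume preserving diffeomorphisms.

We begin with the hypothesis. Throughout, $M$ is a closed Riemannian manifold of dimension $d$ and $\vol$ is its Riemannian volume.\footnote{Any other smooth volume is the Riemannian volume of a conformal metric. Coexpansion does not depend on the metric: at time $kN$ the integral in \eqref{eq:coexp} is at least $kN\lambda$, and a change of metric alters it by an amount bounded independently of $k$.}
A diffeomorphism $f$ carries a covector $\xi\in T_x^*M$ to
\[
f_*\xi=(D_xf^*)^{-1}\xi=\xi\circ (D_xf)^{-1}\in T^*_{fx}M.
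\]
For a Borel probability measure $\mu$ on $\Diff^1_{\vol}(M)$, let $\mu^n$ be its $n$th convolution power and $\mu^{-1}$ its image under inversion. Following \cite{DD}, we call $\mu$ \emph{coexpanding on average} if, for some $N\in\N$ and $\lambda>0$,
\begin{equation}\label{eq:coexp}
\int \ln\|f_*\xi\|\,d\mu^N(f)\ge N\lambda\qquad\text{for every unit covector }\xi.
\end{equation}
The \emph{generator} of $\mu$ is the operator $\cG=\cG_\mu$ given by $(\cG\phi)(x)=\int\phi(fx)\,d\mu(f)$. We denote the essential spectral radius by $r_e$.

\begin{theorem}\label{thm:main}
Let $\mu$ be a probability measure on $\Diff^1_{\vol}(M)$ with compact support.
\begin{enumerate}
\item[(a)] If $\mu$ is coexpanding on average, then there is $s_0>0$ such that $r_e(\cG\colon H^s(M)\to H^s(M))<1$ for all $s\in(0,s_0]$.
\item[(b)] If $\mu^{-1}$ is coexpanding on average, then there is $s_0>0$ such that $r_e(\cG\colon H^{-s}(M)\to H^{-s}(M))<1$ for all $s\in(0,s_0]$.
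\end{enumerate}
\end{theorem}

Compact subsets of $\Diff^\infty_{\vol}(M)$ are compact in the $C^1$ topology, so this contains \cite[Thm.~1.1]{DD}. We deduce it from a bound that needs no expansion hypothesis. Set
\begin{equation}\label{eq:kappa}
\kappa_n(s)=\sup_{\xi\in T^*M,\ \|\xi\|=1}\ \int\|f_*\xi\|^{-2s}\,d\mu^n(f).
\end{equation}

\begin{theorem}\label{thm:bound}
Let $\mu$ be a probability measure on $\Diff^1_{\vol}(M)$ with compact support, and let $0<s<1$. Then $\cG$ is bounded on $H^s(M)$, and for every $n\ge1$,
\[
r_e(\cG\colon H^s(M)\to H^s(M))\le\kappa_n(s)^{1/(2n)}.
\]
\end{theorem}

\subsection{Related Results}

\subsubsection{Coexpanding on average}
Theorem \ref{thm:main} is proved for $C^\infty$ maps in \cite[Secs.~5--6]{DD} using the pseudodifferential calculus. Somewhat earlier, Bedrossian, Flynn and Punshon-Smith \cite{BFPS} used Egorov's theorem and G\aa rding's inequality to prove decay of negative Sobolev norms under stronger dynamical assumptions. Both arguments are related to Tsujii's treatment of virtually expanding maps \cite{Ts}. We take from these papers the idea that a negative moment such as \eqref{eq:kappa} controls the high frequencies.

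The essential spectral gap has since been applied to ergodicity by DeWitt, Dolgopyat and Zhang \cite{DDZ}, and to equidistribution by B\'enard and Zhang \cite{BZ}. It has also been extended in two directions. Ben Ovadia \cite{BO} obtains quasicompactness for dissipative systems, and a version for $C^{1+\alpha}$ maps is announced in \cite[Rem.~1.8]{DDZ}. In addition, \cite{DD} reports an independent proof by Zhang that uses curvelet spaces. We have not been able to consult these last three proofs. The comparison in \S\ref{ss:comments} is therefore with the proof in \cite{DD}, which is the simplest one known to us.

\subsubsection{Localization}
Our analytic tools are classical. Freezing coefficients on a fine partition of unity is the traditional way to prove G\aa rding's inequality \cite{Ga}. For transfer operators on Sobolev spaces, passing to a scale at which the dynamics is almost linear is a step in the work of Baladi and Gou\"ezel \cite{BG} and of Thomine \cite{Th}. The identity \eqref{eq:ims} below is the fractional IMS localization formula, which is due to Loss and appeared in \cite{LY}; see also \cite{FLS}. Lemma \ref{lem:ess} is an easy Hilbert space case of Hennion's theorem \cite{He}. Our contribution is to combine these tools in Lemma \ref{lem:diag}, and to observe that this one lemma replaces all of the microlocal analysis.

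\subsection{Comments on the proof}\label{ss:comments}
The argument is modelled on the case of toral automorphisms. Write $u_f=\phi\circ f$. On the torus the Fourier coefficients satisfy $\widehat{\cG^n\phi}(\xi)=\int\widehat{u_f}(\xi)\,d\mu^n(f)$, so the Cauchy--Schwarz inequality gives
\[
\|\xi\|^{2s}\,|\widehat{\cG^n\phi}(\xi)|^2\le\kappa_n(s)\int\|f_*\xi\|^{2s}\,|\widehat{u_f}(\xi)|^2\,d\mu^n(f).
\]
Now sum over $\xi$. Since $\sum_\xi\|f_*\xi\|^{2s}|\widehat{u_f}(\xi)|^2$ is the squared $H^s$ seminorm of $u_f\circ f^{-1}=\phi$, the operator $\cG^n$ multiplies the squared seminorm by at most $\kappa_n(s)$.

All that matters here is that a single transform diagonalizes the seminorm of $u\circ f^{-1}$ for every $f$ at once. Lemma \ref{lem:diag} says that such a transform exists for any compact family of conservative $C^1$ diffeomorphisms, if one allows a factor close to $1$ and an error controlled by the $L^2$ norm. This is easy to see when the seminorm is written as a double integral. The map $f$ then enters only through a positive kernel, and it can be replaced by its derivative through a pointwise comparison of kernels.

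By contrast, \cite{DD} works on $H^{-s}$, where one compares operators through their symbols. This requires a quantization on $M$, the rules for adjoints, products and changes of variable, averages of families of pseudodifferential operators, and approximate square roots. None of these is needed below. Apart from Plancherel's theorem, we quote only the textbook facts in \S\ref{ss:sobolev} and \S\ref{ss:ess}, and we use no result of \cite{DD}.

\section{Background}

In Sections 2--4 we fix $0<s<1$. Functions are complex valued, integrals over $M$ are taken with respect to $\vol$, and $\|\cdot\|_0$ is the norm of $L^2(M)$.

\subsection{Sobolev Norms}\label{ss:sobolev}
Let $\rho$ be the Riemannian distance, truncated at $1$ so that it is finite even when $M$ is disconnected. For $u\in L^2(M)$ and $f\in\Diff^1_{\vol}(M)$ put
\[
Q_f(u)=\iint_{M\times M}\frac{|u(x)-u(y)|^2}{\rho(fx,fy)^{d+2s}}\,dx\,dy\in[0,\infty],\qquad Q=Q_{\Id}.
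\]
The space $H^s=H^s(M)$ consists of the $u\in L^2(M)$ with $Q(u)<\infty$, and we give it the Hilbert norm
\[
\|u\|_s^2=\|u\|_0^2+Q(u).
\]
This norm is equivalent to the usual one defined by charts, a standard fact that we recover in Remark \ref{rem:norm}. The inclusion $H^s\subset L^2$ is compact, and the $L^2$ pairing identifies $H^{-s}$ with the dual of $H^s$; see \cite[Ch.~4, \S3]{Ta}. Because $f$ preserves volume,
\begin{equation}\label{eq:invariance}
\|\phi\circ f\|_0=\|\phi\|_0\qquad\text{and}\qquad Q_f(\phi\circ f)=Q(\phi).
\end{equation}
In particular $\|\cG\phi\|_0\le\|\phi\|_0$.

\subsection{The linear case}
For $A=\Id$ the next formula is the familiar link between double integrals and the Fourier transform \cite[Prop.~3.4]{DPV}. Let $c=\int_{\R^d}|e^{iz_1}-1|^2\|z\|^{-d-2s}\,dz$, which is finite because $0<s<1$.

\begin{lemma}\label{lem:linear}
Let $A\colon V\to W$ be a volume preserving linear map between $d$-dimensional Euclidean spaces. If $g\in L^2(V)$ has unitary Fourier transform $\hat g\in L^2(V^*)$, then
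\begin{equation}\label{eq:linear}
\iint_{V\times V}\frac{|g(v)-g(w)|^2}{\|A(v-w)\|^{d+2s}}\,dv\,dw=c\int_{V^*}\|\xi\circ A^{-1}\|^{2s}\,|\hat g(\xi)|^2\,d\xi.
\end{equation}
\end{lemma}

\begin{proof}
Substitute $v=w+A^{-1}z$ and apply Plancherel's theorem in $w$. The left side becomes
\[
\int_{V^*}|\hat g(\xi)|^2\int_W\frac{|e^{i\xi(A^{-1}z)}-1|^2}{\|z\|^{d+2s}}\,dz\,d\xi.
\]
Rotating and rescaling $z$ shows that the inner integral equals $c\|\xi\circ A^{-1}\|^{2s}$.
\end{proof}

\subsection{The essential spectral radius}\label{ss:ess}
For a bounded operator $T$ on a Hilbert space, $r_e(T)$ is the spectral radius of $T$ modulo compact operators. It is unchanged by passing to an equivalent norm or to the adjoint. Moreover $r_e(T^n)=r_e(T)^n$, and $r_e(T)\le\|T'\|$ whenever $T-T'$ is compact.

\begin{lemma}\label{lem:ess}
If a linear map $T\colon H^s\to H^s$ satisfies $\|T\phi\|_s^2\le a\|\phi\|_s^2+C\|\phi\|_0^2$ for some $a,C\ge0$ and all $\phi$, then $r_e(T)\le\sqrt a$.
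\end{lemma}

\begin{proof}
Let $\eps>0$. The compact inclusion $H^s\to L^2$ is within $\eps$ of a bounded operator of finite rank. On the kernel of that operator, $\|\phi\|_0\le\eps\|\phi\|_s$. Let $P$ be the orthogonal projection of $H^s$ onto this kernel. Then $T-TP$ has finite rank, so $r_e(T)^2\le\|TP\|^2\le a+C\eps^2$.
\end{proof}

\section{Comparing norms using the Fourier transform}

In this section we approximately diagonalize the forms $Q_f$ by a transform that does not depend on $f$.

\begin{lemma}\label{lem:diag}
Let $K\subset\Diff^1_{\vol}(M)$ be compact and let $\theta>1$. Then there exist a finite union $\Xi$ of cotangent spaces of $M$, each with its Lebesgue measure, an integral operator $\cF$ with bounded continuous kernel taking functions on $M$ to functions on $\Xi$, and a constant $C$, such that for all $f\in K$ and $u\in L^2(M)$,
\begin{equation}\label{eq:diag}
\theta^{-1}Q_f(u)-C\|u\|_0^2\ \le\ \int_\Xi\|f_*\xi\|^{2s}\,|\cF u(\xi)|^2\,d\xi\ \le\ \theta\,Q_f(u)+C\|u\|_0^2.
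\end{equation}
\end{lemma}

\begin{proof}
By compactness, $\|D_xf\|$ and $\|(D_xf)^{-1}\|$ are bounded on $M\times K$, so the maps in $K$ are uniformly bi-Lipschitz. Constants below may depend on $M$, $s$, $K$ and $\theta$, but not on $f$ or $u$.

\smallskip
\noindent\textbf{Step 1.} We choose a scale and define $\cF$. Let $J_x$ be the Jacobian of $\exp_x$. We claim that if $r>0$ is small, then for all $x\in M$, $f\in K$, and distinct $v,w\in T_xM$ of norm less than $2r$,
\begin{equation}\label{eq:freeze}
\frac{\theta^{-1}}{\|D_xf(v-w)\|^{d+2s}}\le\frac{J_x(v)J_x(w)}{\rho(f\exp_xv,\,f\exp_xw)^{d+2s}}\le\frac{\theta}{\|D_xf(v-w)\|^{d+2s}}.
\end{equation}
Indeed, let $F=\exp_{fx}^{-1}\circ f\circ\exp_x$, so that $D_0F=D_xf$. Since $M\times K$ is compact, $DF=D_xf+o(1)$ on the ball of radius $2r$ as $r\to0$, uniformly in $x$ and $f$. Integrating along the segment from $w$ to $v$ and using the bound on $(D_xf)^{-1}$, we get
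\[
\|F(v)-F(w)\|=(1+o(1))\,\|D_xf(v-w)\|.
\]
On balls of radius $O(r)$ about the origin, exponential maps change distances and volumes by a factor $1+o(1)$. This proves the claim.

Fix such an $r$, with $2r$ less than $1$ and less than the injectivity radius. Cover $M$ by finitely many balls $B(x_j,r)$ with distinct centers, and choose smooth real functions $\chi_j$, supported in $B(x_j,r)$, with $\sum_j\chi_j^2=1$. Let $u_j$ be the function on $T_{x_j}M$ that equals $(\chi_ju)\circ\exp_{x_j}$ on the ball of radius $2r$ and vanishes elsewhere. Define
\[
\Xi=\bigsqcup_jT^*_{x_j}M,\qquad \cF u=\sqrt c\;\widehat{u_j}\quad\text{on }T^*_{x_j}M.
\]
Written as an integral over $M$, the operator $\cF$ has a bounded continuous kernel.

\smallskip
\noindent\textbf{Step 2.} We localize $Q_f$. Expanding the squares and using $\sum_j\chi_j^2=1$ gives
\begin{equation}\label{eq:ims}
\sum_j|\chi_j(x)u(x)-\chi_j(y)u(y)|^2=|u(x)-u(y)|^2+\operatorname{Re}\big(u(x)\overline{u(y)}\big)\sum_j\big(\chi_j(x)-\chi_j(y)\big)^2.
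\end{equation}
Divide by $\rho(fx,fy)^{d+2s}$. Since the $\chi_j$ and $f^{-1}$ are Lipschitz, the last term is then bounded in absolute value by $C(|u(x)|^2+|u(y)|^2)\rho(x,y)^{2-2s-d}$. As $s<1$, we have $\sup_x\int_M\rho(x,y)^{2-2s-d}\,dy<\infty$. Integrating over $M\times M$ therefore yields
\begin{equation}\label{eq:local}
\sum_jQ_f(\chi_ju)=Q_f(u)+O(\|u\|_0^2).
\end{equation}

\smallskip
\noindent\textbf{Step 3.} We replace $f$ by its derivative. Compare the double integral $Q_f(\chi_ju)$ with the double integral in \eqref{eq:linear} for $g=u_j$ and $A=D_{x_j}f$. By \eqref{eq:freeze}, the contributions from pairs with both points in the ball of radius $2r$ agree up to a factor $\theta$. In either integral, any other pair contributes only if one of its points is in the ball of radius $r$, and then the two points are at least $r$ apart. Such pairs contribute $O(\|u\|_0^2)$, because $\vol(M)$ and $\int_{\|h\|\ge r}\|h\|^{-d-2s}\,dh$ are finite. Hence Lemma \ref{lem:linear} gives
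\[
\theta^{-1}Q_f(\chi_ju)-C\|u\|_0^2\le\int_{T^*_{x_j}M}\|f_*\xi\|^{2s}\,|\cF u(\xi)|^2\,d\xi\le\theta\,Q_f(\chi_ju)+C\|u\|_0^2.
\]
Summing over $j$ and applying \eqref{eq:local} proves \eqref{eq:diag}.
\end{proof}

\begin{remark}\label{rem:norm}
For $f=\Id$, the estimate \eqref{eq:diag} shows that $\|u\|_0^2+Q(u)$ is comparable to $\sum_j\int(1+\|\xi\|^{2s})|\widehat{u_j}(\xi)|^2\,d\xi$. This is the equivalence of norms mentioned in \S\ref{ss:sobolev}.
\end{remark}

\section{Main Estimates}

We now repeat the computation of \S\ref{ss:comments}, with $\cF$ in place of Fourier series, to obtain a Lasota--Yorke inequality.

\begin{proposition}\label{prop:LY}
Let $\mu$ be a probability measure on $\Diff^1_{\vol}(M)$ with compact support. For every $n\ge1$ and $\theta>1$ there is $C'$ such that for all $\phi\in H^s$,
\[
\|\cG^n\phi\|_s^2\le\theta^2\kappa_n(s)\,\|\phi\|_s^2+C'\|\phi\|_0^2.
\]
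\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:diag} to the compact set $K=\supp(\mu^n)\cup\{\Id\}$. By Fubini's theorem, $\cF(\cG^n\phi)(\xi)=\int\cF(\phi\circ f)(\xi)\,d\mu^n(f)$. For $\xi\ne0$, the Cauchy--Schwarz inequality gives
\[
|\cF(\cG^n\phi)(\xi)|^2\le\int\|f_*\xi\|^{-2s}\,d\mu^n(f)\cdot\int\|f_*\xi\|^{2s}\,|\cF(\phi\circ f)(\xi)|^2\,d\mu^n(f).
\]
The first factor is at most $\kappa_n(s)\|\xi\|^{-2s}$. Multiplying by $\|\xi\|^{2s}$ and integrating over $\Xi$, we find
\[
\int_\Xi\|\xi\|^{2s}\,|\cF(\cG^n\phi)(\xi)|^2\,d\xi\le\kappa_n(s)\int\!\!\int_\Xi\|f_*\xi\|^{2s}\,|\cF(\phi\circ f)(\xi)|^2\,d\xi\,d\mu^n(f).
\]
On the left use the lower bound in \eqref{eq:diag} for the identity map. On the right use the upper bound for $f$ and $u=\phi\circ f$, followed by \eqref{eq:invariance}. The result is
\[
\theta^{-1}Q(\cG^n\phi)-C\|\cG^n\phi\|_0^2\le\kappa_n(s)\big(\theta\,Q(\phi)+C\|\phi\|_0^2\big).
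\]
Since $\|\cG^n\phi\|_0\le\|\phi\|_0$, the proposition follows.
\end{proof}

\section{Back to the introduction}

It remains to deduce the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The case $n=1$ of Proposition \ref{prop:LY} shows that $\cG$ is bounded on $H^s$. For general $n$, the proposition and Lemma \ref{lem:ess} give $r_e(\cG)^n=r_e(\cG^n)\le\theta\,\kappa_n(s)^{1/2}$. Let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) We pass from the logarithmic moment to a negative moment in the usual way (compare \cite[Lem.~6.1]{DD}). Let $N$ and $\lambda$ be as in \eqref{eq:coexp}. By compactness there is $L\ge1$ such that $\big|\ln\|f_*\xi\|\big|\le L$ for all $f\in\supp(\mu^N)$ and all unit covectors $\xi$. Put $s_0=N\lambda/(4L^2)$. Since $N\lambda\le L$, we have $s_0\le1/(4L)<1$. For $0<s\le s_0$, apply the inequality $e^{-t}\le1-t+t^2$, valid for $|t|\le1$, to $t=2s\ln\|f_*\xi\|$. Integrating and using \eqref{eq:coexp}, we get
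\[
\kappa_N(s)\le1-2sN\lambda+4s^2L^2\le1-sN\lambda.
\]
By Theorem \ref{thm:bound},
\[
r_e(\cG\colon H^s\to H^s)\le(1-sN\lambda)^{1/(2N)}\le e^{-s\lambda/2}<1.
\]

(b) Inversion is continuous, so $\mu^{-1}$ has compact support and part (a) applies to it. By volume preservation, $\langle\cG_\mu\phi,\psi\rangle=\langle\phi,\cG_{\mu^{-1}}\psi\rangle$ for $\phi,\psi\in L^2(M)$. Thus the adjoint of $\cG_{\mu^{-1}}\colon H^s\to H^s$ is the continuous extension of $\cG_\mu$ to $H^{-s}$. Hence, with $s_0$ given by part (a) for $\mu^{-1}$, we have for all $0<s\le s_0$
\[
r_e(\cG_\mu\colon H^{-s}\to H^{-s})=r_e(\cG_{\mu^{-1}}\colon H^s\to H^s)<1.\qedhere
\]
\end{proof}

\end{document}
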